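\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumptions}{Assumptions}
\renewcommand{\theassumptions}{\Alph{assumptions}}
\numberwithin{equation}{section}

\title{\Large The Massive Piston in an Ideal Gas: Central Limit Theorem and Langevin Equation with Memory.\\ Application to the Growth of Fluctuations.}
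\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\emph{Abstract:} We prove a Central Limit Theorem for a heavy piston which moves under elastic collisions with an ideal gas of $N$ particles in a closed container. The dynamics is deterministic and the gas need not be in equilibrium. The theorem holds as long as the solution of the hydrodynamic equations stays regular, however many recollisions this involves. After subtraction of an explicit inertial correction, the position of the piston fluctuates on the scale $N^{-1/2}$, and the limit is the Gaussian solution of a linear equation with delay. As an application we show that, around a symmetric stationary state, the limit grows at exactly the exponential rate given by the dispersion relation of Caglioti, Chernov and Lebowitz.
\end{minipage}
\end{center}

\section{Introduction}

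This paper is concerned with the random fluctuations of a massive piston around its macroscopic trajectory. A closed container is divided by a piston of mass $M$ and holds about $N$ non-interacting particles of unit mass. All collisions are elastic, and only the initial state is random. For a cube of side $L$ the natural scaling is $N\asymp L^3$, $M\asymp L^2$. We prove that in this scaling, and in macroscopic units, the position $X$ of the piston has the expansion
\begin{equation}\label{intro}
X=Y+\frac MN\,Y_1+\frac1{\sqrt N}\,\xi^N+O_\PP\bigl(L^{-2}\log^cL\bigr)\qquad\text{in }L^2(0,T).
\end{equation}
Here $Y$ solves the hydrodynamic equations, $Y_1$ is deterministic, and $\xi^N$ converges in law to the Gaussian solution of a linear Langevin equation with memory. The time $T$ is limited only by the regularity of the hydrodynamic solution. The fluctuations of the gas converge jointly with those of the piston.

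\medskip

In an infinite container the fluctuations are classical. Holley \cite{Holley} and D\"urr, Goldstein and Lebowitz \cite{DGL} obtained Ornstein--Uhlenbeck limits by showing that recollisions are negligible. In a closed container the particles come back, and they carry a record of the earlier motion of the piston. For this case macroscopic equations were proposed by Lebowitz, Piasecki and Sinai \cite{LPS}. Chernov, Lebowitz and Sinai \cite{CLS1,CLS2} justified their limiting form up to a time at which each particle has hit the piston at most twice. They bound $X-Y$ by $L^{-1}\log L$ before the first recollision and by $L^{-1/7}\log L$ after it.

The behaviour of the fluctuations after recollisions is the first item in the list of open problems in \cite[Section 4]{CLS1}. On the basis of the simulations \cite{CL} it is conjectured there that, for some initial densities, the fluctuations grow exponentially in time. Caglioti, Chernov and Lebowitz \cite{CCL} gave evidence for the explanation that the particle system behaves like a randomly perturbed hydrodynamic solution. Formula \eqref{intro} proves a statement of this kind on bounded time intervals, and identifies the size and the law of the perturbation. We know of no earlier limit law for this model in the presence of recollisions. Our hypotheses are not identical with those of \cite{CLS2}, and the differences are listed in Section \ref{sec_discussion}.

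\medskip

The proof rests on the following observation. If the gas is Poisson at some time, then for a short while the piston is a piecewise deterministic Markov process (PDMP), as in \cite{DGL,Holley}, and martingale estimates hold with an exponentially small probability of failure. The true gas is not Poisson. However, the same estimates and Liouville's theorem bound its density with respect to a Poisson law at the end of the step, and the bound is good enough to start again. This is a pathwise relative of Yau's entropy method \cite{Yau}. The use of a sharp entropy bound to obtain non-equilibrium fluctuations is due to Jara and Menezes \cite{JM}, for stochastic lattice gases. Within each step we split the fluctuations into a linearised drift, a quadratic remainder and a martingale, as is done for jump processes in \cite{Kurtz} and for Hilbert-valued PDMPs in \cite{RT}. We choose the observables so that the martingale is negligible too, and all the noise in the limit is then read off from the initial state.

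\medskip

Section \ref{sec_model} describes the model, and Section \ref{sec_lln} contains the quantitative Law of Large Numbers that we need. The Central Limit Theorem is stated and discussed in Section \ref{sec_clt}, and both theorems are proved in Section \ref{sec_proof}. Section \ref{sec_appl} treats states which are stationary or nearly so. Three technical lemmas are proved in the Appendix.

\begin{remark}[Notation]
We write $\|\cdot\|$ for the norm of $L^2(0,T)$, $H^s$ for the Sobolev space $H^s(0,T)$, and $H^1_\ast=\{u\in H^1:u(0)=0\}$. The integer $N$ is always large and $\Lambda=\log N$. Constants $C,c$ do not depend on $N$ and may change from line to line. The symbol $O_\PP(a_N)$ denotes a random quantity whose quotient by $a_N$ is bounded in probability.
\end{remark}

\section{The piston model}\label{sec_model}

In macroscopic units the container is the interval $[0,1]$ and the velocities are of order one. The piston has position $X$ and velocity $V$. The particles have coordinates $z_i=(x_i,v_i)$, move freely, and reverse their velocity at the walls. A collision with the piston changes the velocities to
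\begin{equation}\label{collision}
V^\ast=V+\beta(v-V),\qquad v^\ast=v-(2-\beta)(v-V),\qquad\beta=\frac2{M+1}.
\end{equation}
For given numbers of particles on the two sides this is a billiard in a convex polytope. Hence the motion is defined for all times for almost every initial state, is invertible, and preserves the Liouville measure $\mathcal L=\sum_n\frac1{n!}\,\dd X\,\dd V\,\dd z_1\cdots\dd z_n$, see \cite[Chap.~6]{CFS}. We write $\omega_t$ for the state at time $t$.

\subsection{The hydrodynamic equations}

The unknowns are a trajectory $Y(t)$, with velocity $W=Y'$, and the densities $f^-$ and $f^+$ of the gas on its left and on its right. They satisfy
\begin{equation}\label{transport}
\partial_tf^\pm+v\,\partial_xf^\pm=0,\qquad f^-(t,0,v)=f^-(t,0,-v),\qquad f^+(t,1,v)=f^+(t,1,-v).
\end{equation}
Near the piston we use the incoming and outgoing densities
\begin{equation}\label{inout}
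F_\In(t,y,w)=f\bigl(t,Y(t)+y,W(t)+w\bigr),\qquad F_\Out(t,y,w)=f\bigl(t,Y(t)+y,W(t)-w\bigr),
\end{equation}
where $f=f^-$ for $w>0$ and $f=f^+$ for $w<0$. The remaining equations of \cite{CLS2} are the reflection rule and the balance of pressures,
\begin{equation}\label{piston_eq}
F_\In(t,0,w)=F_\Out(t,0,w)=:F(t,w),\qquad\int w|w|\,F(t,w)\,\dd w=0 .
\end{equation}
We put $\gamma(t)=4\int|w|F\,\dd w$ and $q(t)=2\int\sgn(w)F\,\dd w$. We fix $T>0$ and a solution which is regular in the following sense.

\begin{assumptions}
There is $a>0$ such that the following holds for $-a\le t\le T+2a$.
\begin{itemize}
\item[(A1)] $Y$ is of class $C^3$ and $2a\le Y\le1-2a$. The functions $f^\pm\ge0$ are of class $C^2$ and solve \eqref{transport} on the enlarged regions $\cD^-=\{0\le x\le Y(t)+a\}$ and $\cD^+=\{Y(t)-a\le x\le1\}$. They satisfy \eqref{piston_eq}.
\item[(A2)] $f^\pm=0$ if $|v|\ge1/a$. Also $f^\pm=0$ if both $|x-Y(t)|\le a$ and $|v-W(t)|\le a$.
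\item[(A3)] $\gamma(t)\ge a$.
\end{itemize}
\end{assumptions}

The enlargement costs nothing, since in the absence of grazing collisions a solution extends a little across the piston along straight lines. From \eqref{transport} and \eqref{piston_eq} we obtain, at $y=0$,
\begin{equation}\label{dy}
w\,\partial_yF_\In=W'\partial_wF-\partial_tF,\qquad w\,\partial_yF_\Out=W'\partial_wF+\partial_tF .
\end{equation}

\subsection{Test particles}\label{sec_test}

A \emph{test particle} moves freely, is reflected at the walls, and is reflected by the prescribed piston $Y$ according to $v\mapsto2W-v$. The density is constant along its trajectory. We write $\Psi_t(z)$ for its state at time $t$ if it starts from $z$ at time $0$. A collision with the piston is recorded as $(\tau,w)$, where $\tau$ is the time and $W(\tau)+w$ is the incoming velocity.

By (A2) a test particle in the support of $f^\pm$ has $|w|\ge a$ at every collision. As the velocities and $W'$ are bounded and the walls stay away from the piston, its collisions are at least some $\delta_0>0$ apart. By compactness and the implicit function theorem the same holds, with smaller constants, for all trajectories close to the support. Their collisions up to time $T+3a/2$ are $C^2$ functions of the starting point, with bounded derivatives.

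Let $\cT$ be the map which sends a collision to the next one. It is injective and preserves $F$ and the sign of $w$. It also preserves the form $|w|\,\dd\tau\wedge\dd w$. Indeed, $\dd x\wedge\dd v$ is invariant under free motion and under reflection at the walls, and it equals $-w\,\dd\tau\wedge\dd w$ on both families of lines $v=W(\tau)\pm w$, $x=Y(\tau)+v(t-\tau)$. The same computation shows that the collisions of the gas $f^\pm$ have the density $|w|F\,\dd\tau\,\dd w$.

\section{Law of Large Numbers}\label{sec_lln}

We now specify the particle system. Let $f_0$ be equal to $f^-(0,\cdot)$ on the left of $Y(0)$ and to $f^+(0,\cdot)$ on the right, and define
\[
L=\frac NM+\frac{M^2}N .
\]
If $M\asymp N^{2/3}$, then $L\asymp N^{1/3}$ is comparable with the side of the cube.

\begin{assumptions}\mbox{}
\begin{itemize}
\item[(B1)] $M\asymp N^\alpha$ for some $\alpha\in(1/2,3/4)$.
\item[(B2)] At time $0$ the gas is a Poisson process with intensity $Nf_0$.
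\item[(B3)] The pair $(X(0),V(0))$ is independent of the gas, has a density bounded by $e^L$, and satisfies $|X(0)-Y(0)|\le N^{-2}$ and $|V(0)-W(0)|\le M^{-1/2}$.
\end{itemize}
\end{assumptions}

We shall use repeatedly that, for some $\epsilon>0$,
\begin{equation}\label{Lfacts}
L^3\ge N,\qquad L^2\ge M,\qquad L\le N^{1/2-\epsilon}\le MN^{-\epsilon}.
\end{equation}

\begin{theorem}[Law of Large Numbers]\label{thm_lln}
Under Assumptions {\rm A} and {\rm B} there is $c$ such that, with probability at least $1-C/N$,
\[
\sup_{t\le T}\Bigl(M|V-W|^2+N|X-Y|^2\Bigr)+N\|V-W\|^2\le L\Lambda^c .
\]
\end{theorem}

The purpose of this estimate is to control terms which are quadratic in the deviation. They are of order $L\Lambda^c/N$, which is negligible on the scale $N^{-1/2}$.

\section{Central Limit Theorem for the piston and the gas}\label{sec_clt}

We begin with the noise. For $z\in\supp f_0$ let $(\tau_j,w_j)_{j\ge1}$ be the collisions of the test particle started from $z$. The momentum it gives to the piston up to time $t$ is
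\[
P_t(z)=\sum_{j:\,\tau_j\le t}2w_j .
\]
Let $\zeta^N(g)=N^{-1/2}\bigl(\sum_ig(z_i(0))-N\int f_0\,g\bigr)$ be the initial fluctuation field, and let $\zeta$ be the centred Gaussian field with $\EE\,\zeta(g_1)\zeta(g_2)=\int f_0\,g_1g_2$. We put
\[
B^N(t)=\zeta^N(P_t),\qquad B(t)=\zeta(P_t).
\]

Next we define the linear operator of the limit equation. Let $u\in L^2(0,T)$ be extended by zero to negative times. For $(t,w)$ near $\supp F$ let $(\tau_{-j},w_{-j})=\cT^{-j}(t,w)$ be the earlier collisions of the same test particle, and let
\[
\Theta_u(t,w)=2\sum_{j\ge1}|w_{-j}|\,u(\tau_{-j}).
\]
The number of non-zero terms is bounded. We set
\begin{equation}\label{def_A}
(\cA u)(t)=\gamma(t)u(t)-2\int w\,\Theta_u\,\partial_wF\,\dd w-\int_0^t\Bigl[\Bigl(\frac{\gamma'}2-qW'\Bigr)u+2\int\Theta_u\,\partial_tF\,\dd w\Bigr](r)\,\dd r .
\end{equation}
The first term is the friction. The terms containing $\Theta_u$ are the memory carried by the returning particles.

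\begin{lemma}\label{lem_A}
The operator $\cA$ is an isomorphism of $H^1_\ast$, and of $H^s$ for each $s\in[0,1/2)$.
\end{lemma}

The proof is in Appendix \ref{app_A}. We can therefore define the inertial correction $Y_1$ and the centred Gaussian process $\xi$ by
\begin{equation}\label{limit_eq}
\cA Y_1=-\bigl(W-W(0)\bigr),\qquad\cA\xi=B .
\end{equation}

\subsection{The main result}

To describe the gas, let $t\in[0,T]$ and let $g$ be a $C^1$ function with compact support in $\{0<x<1,\ x\ne Y(t)\}$. Let $\Phi(\tau,w)$ be the value of $g$ at time $t$ on the test particle which has the collision $(\tau,w)$, and put
\[
k_{t,g}(\tau)=2\int|w|\,\bigl(\partial_w\Phi\,\partial_\tau F-\partial_\tau\Phi\,\partial_wF\bigr)\,\dd w .
\]

\begin{theorem}[Central Limit Theorem]\label{thm_clt}
Let Assumptions {\rm A} and {\rm B} hold.
\begin{itemize}
\item[\rm(a)] There is $c$ such that for every $s\in[0,1/2)$
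\[
\Bigl\|X-Y-\frac MN\,Y_1-\frac1{\sqrt N}\,\cA^{-1}B^N\Bigr\|_{H^s}=O_\PP\Bigl(\frac{L^{1+s}\Lambda^c}N\Bigr).
\]
\item[\rm(b)] The processes $\sqrt N\,\bigl(X-Y-\frac MNY_1\bigr)$ converge in law to $\xi$ in $H^s$ for every $s\ge0$ such that $(1+s)\max(1-\alpha,2\alpha-1)<1/2$. This always includes $s=0$. For $\alpha=2/3$ it includes every $s<1/2$.
\item[\rm(c)] Jointly with {\rm(b)}, and jointly for finitely many pairs $(t,g)$ as above,
\[
\frac1{\sqrt N}\Bigl(\sum_ig(z_i(t))-N\!\int f(t,z)g(z)\,\dd z-M\!\int_0^tk_{t,g}Y_1\,\dd\tau\Bigr)\ \longrightarrow\ \zeta(g\circ\Psi_t)+\int_0^tk_{t,g}\,\xi\,\dd\tau
\]
in law.
\end{itemize}
\end{theorem}

\begin{remark}
Before time $\delta_0$ the memory terms vanish, and \eqref{limit_eq} is the Langevin equation
\[
\gamma\,\dd\xi=-\Bigl(\frac{\gamma'}2+qW'\Bigr)\xi\,\dd t+\dd B .
\]
On this interval $B$ has independent increments, with variance $4\int|w|^3F\,\dd w$ per unit time. Brownian paths do not belong to $H^{1/2}$, so for $\alpha=2/3$ the range of $s$ in (b) is optimal.
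\end{remark}

\begin{remark}
Let $\alpha=2/3$ and $u=X-Y-\frac MNY_1$. Then $\|u\|=O_\PP(L^{-3/2})$ by (b), and $\|u\|_{H^1}=O_\PP(L^{-1}\Lambda^c)$ by Theorem \ref{thm_lln}. Since $\sup u^2\le C\|u\|\,\|u\|_{H^1}$, it follows that $\frac NM(X-Y)\to Y_1$ uniformly in probability. Thus, unless $W$ is constant, the hydrodynamic error is exactly of order $L^{-1}$, and its leading part is not random.
\end{remark}

\subsection{Discussion of the assumptions}\label{sec_discussion}

Condition (A2) corresponds to the velocity cutoffs of \cite{CLS2}. We do not require the approximate symmetry of the two gases which is assumed there. On the other hand, we need a $C^2$ solution, whereas \cite{CLS2} admits piecewise $C^1$ densities. Section \ref{sec_exist} provides non-stationary solutions which satisfy Assumptions A for any prescribed $T$.

In \cite{CLS2} the initial state of the piston is deterministic. Our use of Liouville's theorem requires it to have a density. The amount of randomness is very small, as (B3) allows the uniform law on a square of side $e^{-L/2}$.

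Part (b) implies convergence in every $L^p(0,T)$, $p<\infty$, when $\alpha=2/3$. We do not prove a limit law for the piston in the uniform norm or at a single time. The restriction to fixed $T$ is also essential for the proof, because $c$ grows with $T$.

\section{Proof of Theorems \ref{thm_lln} and \ref{thm_clt}}\label{sec_proof}

The proof has four parts. In Section \ref{sec_obs} we construct observables which are almost conserved in collisions. In Section \ref{sec_step} we analyse one short time step for a Poisson gas. Section \ref{sec_iter} transfers the result to the true dynamics, and Section \ref{sec_concl} deduces the limit theorem. Throughout,
\[
D=X-Y,\qquad U=V-W=D',\qquad T'=T+a,\qquad\kappa=1/M .
\]
From now on $f$ stands for $f^-$ on the left of the true piston $X$ and for $f^+$ on its right. The same convention applies to other pairs of functions.

\subsection{Almost conserved observables}\label{sec_obs}

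Let $S^\pm(t)$ be the section at time $t$ of the support of $f^\pm$ in $\cD^\pm$. Distances in phase space are measured after identifying $(x,v)$ with $(x,-v)$ at the walls. For a small fixed $\epsilon_0>0$, let $\cN^\pm$ be the set of $(t,z)$ with $0\le t\le T'$ such that $z$ is within $\epsilon_0$ of $S^\pm(t)$ and $\pm(x-Y(t))\ge-\epsilon_0$.

By a \emph{flight} we mean a maximal part of a test trajectory which contains no collision with the piston, prolonged in a straight line a little beyond the collisions at its ends. Every point of $\cN^\pm$ lies on exactly one flight, because near the piston its velocity is either incoming or outgoing, by a margin. For functions $\varphi^\pm$ on $\cN^\pm$ we define $\varphi_\In$ and $\varphi_\Out$ as in \eqref{inout}. For a small fixed $\epsilon_1>0$ they are defined when $|y|\le\epsilon_1$ and $(t,w)$ belongs to
\[
\cC=\bigl\{(t,w):\ 0\le t\le T',\ \operatorname{dist}\bigl((t,w),\supp F\bigr)\le\epsilon_1\bigr\}.
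\]

We call a pair of Lipschitz functions $(\varphi,\psi)$, with $\psi$ defined on $[0,T']$, \emph{admissible} if $\varphi$ is constant along flights, if
\begin{equation}\label{adm0}
\varphi_\In(t,0,w)-\varphi_\Out(t,0,w)=2w\,\psi(t),
\end{equation}
if $|\varphi|\le1$, $|\psi|\le1$ and $\int\psi'^2\,\dd t\le1$, and if
\begin{equation}\label{adm1}
\sup_{t,y}\int|\partial_w\varphi_\Out|^2\,\dd w\le1,\qquad
\operatorname*{ess\,sup}_y\iint\bigl(|\partial_y\varphi_\In|^2+|\partial_y\varphi_\Out|^2\bigr)\,\dd w\,\dd t\le1 .
\end{equation}
Here the variables are restricted to $(t,w)\in\cC$ and $|y|\le\epsilon_1$. With such a pair we associate the observable
\begin{equation}\label{def_Z}
Z(t)=\sum_i\varphi(t,z_i(t))-Nm_\varphi(t)+M\psi(t)U(t),\qquad m_\varphi(t)=\int(f\varphi)(t,z)\,\dd z,
\end{equation}
and the linear expression
\begin{equation}\label{def_b}
b[u]=-\psi\Bigl(\gamma u'+\Bigl(\frac{\gamma'}2+qW'\Bigr)u\Bigr)+2\int\Bigl(u'\,|w|\,\partial_wF-u\,\sgn(w)\,\partial_tF\Bigr)\varphi_\Out(t,0,w)\,\dd w .
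\end{equation}
Note that $m_\varphi(t)$ depends on $X(t)$. The pairs which determine the motion of the piston are given by the next lemma, proved in Appendix \ref{app_pairs}.

\begin{lemma}\label{lem_pairs}
Let $\chi$ be a step function on $(0,T)$ with $\|\chi\|=1$, extended by zero. Put
\[
\psi(t)=-\int_t^\infty\chi(r)\,\dd r,\qquad\varphi(t,z)=\sum_j2w_j\,\psi(\tau_j),
\]
where the sum runs over the collisions which follow the flight through $(t,z)$. Then $(\varphi/C,\psi/C)$ is admissible for a constant $C$ independent of $\chi$. Moreover, for the pair $(\varphi,\psi)$,
\begin{equation}\label{duality}
\int_0^Tb[u]\,\dd t=\int_0^T\chi\,\cA u\,\dd t\qquad\forall\,u\in H^1_\ast .
\end{equation}
\end{lemma}

We also need to know that the true particles stay where $\varphi$ is defined. This is proved in Appendix \ref{app_shadow}.

\begin{lemma}\label{lem_shadow}
Let $\eta\ge\kappa$ be small and let $|U|+|D|\le\eta$ on an interval $[t_0,t_1]\subset[0,T']$ of length at most one. Suppose that a particle starts within $\eta$ of the set $S^\pm(t_0)$ of its side and hits the piston at most once. Then it stays within $C\eta$ of $S^\pm(t)$. If it hits the piston at time $t$ with velocity $W(t)+w$, then $(t,w)$ is within $C\eta$ of $\supp F$.
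\end{lemma}

\subsection{One time step for a Poisson gas}\label{sec_step}

Let $\cK(t,\lambda)$ be the set of states such that
\begin{equation}\label{def_K}
M\bigl(V-W(t)\bigr)^2+N\bigl(X-Y(t)\bigr)^2\le\lambda
\end{equation}
and every particle is within $\sqrt{\lambda/M}$ of the set $S^\pm(t)$ of its side. With $m_1$ denoting $m_\varphi$ for $\varphi=1$, define
\[
G_t(\omega)=e^{-Nm_1(t)}\prod_iN\bigl(f(t,z_i)+\kappa\bigr).
\]
Fix $t_0$ and a pair $(X,V)$ satisfying \eqref{def_K} at $t_0$. Let $\QQ=\QQ_{X,V}$ be the law of the mechanical system started at time $t_0$ from this pair and from a Poisson gas. The intensity of the gas is $N(f(t_0,z)+\kappa)$ within distance $\sqrt{\lambda/M}$ of $S^\pm(t_0)$, on the respective side of $X$, and zero elsewhere.

\begin{proposition}\label{prop_step}
There are $\delta>0$ and $C$, with $T'/\delta$ an integer, such that the following holds for each fixed $c$ and all large $N$. Let $L\le\lambda\le L\Lambda^c$ and $[t_0,t_1]=[t_0,t_0+\delta]\subset[0,T']$, and let a family of at most $e^\lambda$ admissible pairs be given. Then, with $\QQ$-probability at least $1-4e^{-3\lambda}$,
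\begin{itemize}
\item[\rm(i)] $\omega_t\in\cK(t,C\lambda)$ for all $t\in[t_0,t_1]$, and $N\int_{t_0}^{t_1}U^2\,\dd t\le C\lambda$;
\item[\rm(ii)] $G_{t_0}(\omega_{t_0})\le e^{C\Lambda\lambda}\,G_{t_1}(\omega_{t_1})$;
\item[\rm(iii)] for all pairs of the family and all $t\in[t_0,t_1]$,
\[
\Bigl|Z(t)-Z(t_0)-\int_{t_0}^t\bigl(Nb[D]-M\psi W'\bigr)\,\dd r\Bigr|\le C\lambda .
\]
\end{itemize}
\end{proposition}

The proof occupies the rest of this subsection.

\subsubsection{The collision process}

Let $\eta=\Lambda\sqrt{\lambda/M}$, which tends to zero by \eqref{Lfacts}. We stop the motion at $t_1$ or at the first time when $|U|+|D|\ge\eta$, whichever comes first.

Choose $\delta$ so small that $W$ varies by at most $a/4$ during the step, and that the piston and the particles which have collided at most once travel at most $a/4$. A particle which hits the piston then starts within $a/2+o(1)$ of $Y(t_0)$, and it does not touch a wall during the step. By (A2) its initial velocity satisfies $|v-W(t)|\ge a/2$ for all $t\in[t_0,t_1]$. After the collision its velocity relative to the piston points away from it, with modulus at least $a/4-o(1)$ until the motion is stopped. So no particle collides twice, and Lemma \ref{lem_shadow} applies.

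For a fixed incoming velocity $v$, the particles which have collided by time $t$ are those whose initial position lies between $X(t_0)$ and $X(t)-v(t-t_0)$. This interval grows at the rate $|v-V|$. Between collisions the explored part of the initial phase space therefore grows deterministically, and the next collision occurs when it reaches a new Poisson point. By the independence of the gas in disjoint regions, $(X,V)$ is a time-inhomogeneous PDMP. As $f$ is constant along straight lines, the point process of collisions $(t,w)$, where $w=v-W(t)$, has the compensator
\begin{equation}\label{compensator}
\nu(\dd t,\dd w)=N\,|w-U|\,\bigl(F_\In(t,D,w)+\kappa\,\theta(t,w)\bigr)\,\dd w\,\dd t .
\end{equation}
Here $\theta\in\{0,1\}$ is predictable, and $U$ means $U(t-)$ in all formulae for jumps. By Lemma \ref{lem_shadow} the measure $\nu$ is carried by an $o(1)$-neighbourhood of $\supp F$.

Let $h(t,w)$ be predictable with $|h|\le1$, and let $\sum h$ denote its sum over the collisions up to a given time. Then $\exp\bigl(\sum h-\int(e^h-1)\,\dd\nu\bigr)$ is a supermartingale, and $e^h-1\le h+h^2$. Hence, with probability at least $1-e^{-4\lambda}$,
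\begin{equation}\label{expineq}
\sum h\le\int(h+h^2)\,\dd\nu+4\lambda\qquad\text{at all times.}
\end{equation}
We shall use \eqref{expineq} for at most $2+2e^\lambda$ functions $h$. This accounts for the probability in the proposition.

\medskip

We record three identities. By \eqref{collision} the outgoing velocity is $W-w^\ast$, where
\begin{equation}\label{wstar}
w^\ast+U=(1-\beta)(w-U),\qquad M(V^\ast-V)=(2-\beta)(w-U)=w+w^\ast .
\end{equation}
In particular $w^\ast=w-2U+O(\kappa)$. Next, Taylor's formula, \eqref{piston_eq} and \eqref{dy} give for the mean force
\begin{equation}\label{force}
2\int(w-U)|w-U|\,F_\In(t,D,w)\,\dd w=-\gamma U-\Bigl(\frac{\gamma'}2+qW'\Bigr)D+O(U^2+D^2).
\end{equation}
Finally, let $|\varphi|\le1$ be Lipschitz and constant along flights. Then $m_\varphi$ changes only by the flux through the piston:
\[
m_\varphi'=\int|w+U|\,(F_\Out\varphi_\Out)(t,D,w)\,\dd w-\int|w-U|\,(F_\In\varphi_\In)(t,D,w)\,\dd w .
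\]
Since $|w^\ast+U|\,\dd w^\ast=(1-\beta)^2|w-U|\,\dd w$, this can be written as
\begin{equation}\label{flux}
m_\varphi'=\int|w-U|\,\Bigl[(F_\Out\varphi_\Out)(t,D,w^\ast)-(F_\In\varphi_\In)(t,D,w)\Bigr]\dd w+O(\kappa).
\end{equation}

\subsubsection{The estimate (i)}

At a collision $MU^2$ jumps by $k=2(2-\beta)U(w-U)+O(\kappa)$. We use \eqref{compensator}, \eqref{force}, (A3), the bounds $|U|+|D|=o(1)$ and $N\kappa\le L$, and Young's inequality. This gives, per unit time,
\[
\int k\,\dd\nu\le-\tfrac32\,aNU^2+C(ND^2+L),\qquad\int k^2\,\dd\nu\le C(NU^2+1).
\]
Between collisions the derivative of $MU^2$ is $-2MUW'\le\frac14aNU^2+CM^2/N$, and $M^2/N\le L$. Applying \eqref{expineq} to a sufficiently small constant multiple of $k$, we obtain
\[
MU(t)^2+aN\int_{t_0}^tU^2\,\dd r\le C\lambda+CN\int_{t_0}^tD^2\,\dd r .
\]
On the other hand $ND(t)^2\le2\lambda+2\delta N\int_{t_0}^tU^2\,\dd r$. Gronwall's lemma now yields
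\begin{equation}\label{energy}
MU(t)^2+ND(t)^2+N\int_{t_0}^tU^2\,\dd r\le C\lambda
\end{equation}
up to and including the stopping time. Thus $|U|+|D|\le C\sqrt{\lambda/M}<\eta$, and the motion is not stopped before $t_1$. Lemma \ref{lem_shadow}, used with this better bound, completes the proof of (i). In the next two steps we work on the event \eqref{energy}.

\subsubsection{The estimate (ii)}

The value of $f$ on a particle changes only when it hits the piston. Therefore
\begin{equation}\label{logG}
\log\frac{G_{t_0}(\omega_{t_0})}{G_{t_1}(\omega_{t_1})}=N\bigl(m_1(t_1)-m_1(t_0)\bigr)+\sum\ell,\qquad\ell=\log\frac{A_1}{A_2},
\end{equation}
where $A_1=F_\In(t,D,w)+\kappa$ and $A_2=F_\Out(t,D,w^\ast)+\kappa$. We have $|\ell|\le\Lambda$, and hence
\begin{equation}\label{elementary}
A_1\ell\le A_1-A_2+C\Lambda\bigl(\sqrt{A_1}-\sqrt{A_2}\bigr)^2,\qquad A_1\ell^2\le C\Lambda^2\bigl(\sqrt{A_1}-\sqrt{A_2}\bigr)^2 .
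\end{equation}
Indeed, after division by $A_1$ these inequalities compare $\ell-1+e^{-\ell}$ and $\ell^2$ with $(1-e^{-\ell/2})^2$. They are immediate on each of the ranges $\ell\le-1$, $|\ell|\le1$ and $1\le\ell\le\Lambda$.

The gradient of a non-negative function with bounded second derivatives is bounded, away from the boundary of its domain, by a constant times the square root of the function. So $\sqrt{F_\In+\kappa}$ and $\sqrt{F_\Out+\kappa}$ are Lipschitz in $(y,w)$ for $|y|\le a/2$, uniformly in $t$ and $\kappa$. They agree at $y=0$, whence
\[
\bigl|\sqrt{A_1}-\sqrt{A_2}\bigr|\le C(|U|+|D|+\kappa).
\]
Moreover, \eqref{flux} with $\varphi=1$ states that $\int|w-U|(A_1-A_2)\,\dd w=-m_1'+O(\kappa)$. The function $\ell$ vanishes for large $|w|$, and the bracket in \eqref{compensator} lies between $A_1-\kappa$ and $A_1$. Combining these facts with \eqref{energy} and \eqref{elementary}, we find
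\[
\int\ell\,\dd\nu\le-N\bigl(m_1(t_1)-m_1(t_0)\bigr)+C\Lambda\lambda,\qquad\int\ell^2\,\dd\nu\le C\Lambda^2\lambda .
\]
By \eqref{expineq} with $h=\ell/\Lambda$, the right hand side of \eqref{logG} is at most $C\Lambda\lambda$. This proves (ii).

\subsubsection{The estimate (iii)}

By \eqref{wstar} the jump of $Z$ at a collision is
\[
J=\varphi_\Out(t,D,w^\ast)-\varphi_\In(t,D,w)+\psi\,(w+w^\ast),
\]
so that
\begin{equation}\label{Zdecomp}
Z(t)-Z(t_0)=\Bigl(\sum J-\int J\,\dd\nu\Bigr)+\Bigl(\int J\,\dd\nu-N\int_{t_0}^tm_\varphi'\,\dd r\Bigr)+M\int_{t_0}^t(\psi'U-\psi W')\,\dd r .
\end{equation}
The term containing $\psi'U$ is at most $CM\sqrt{\lambda/N}\le C\sqrt{L\lambda}\le C\lambda$. We treat the two brackets in turn.

\medskip

\emph{The martingale.} Clearly $|J|\le C$. Omitting the argument $t$ and using \eqref{adm0},
\begin{align*}
J={}&\bigl[\varphi_\Out(D,w^\ast)-\varphi_\Out(D,w)\bigr]+\bigl[\varphi_\Out(D,w)-\varphi_\Out(0,w)\bigr]\\
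&+\bigl[\varphi_\In(0,w)-\varphi_\In(D,w)\bigr]+\psi\,(w^\ast-w).
\end{align*}
Let $e=C(|U|+\kappa)$ be a bound for $|w^\ast-w|$. The square of the first difference is at most $e\int_{w-e}^{w+e}|\partial_w\varphi_\Out|^2$. By \eqref{adm1} its integral over the relevant $w$ is at most $2e^2$. In the same way, with $d=\sup|D|\le C\sqrt{\lambda/N}$,
\begin{equation}\label{shift}
\iint_\cC\bigl|\varphi_\Out(t,D,w)-\varphi_\Out(t,0,w)\bigr|^2\,\dd w\,\dd t\le d\int_{-d}^d\iint_\cC|\partial_y\varphi_\Out|^2\,\dd w\,\dd t\,\dd y\le2d^2 ,
\end{equation}
where $t$ ranges over the step, and likewise for $\varphi_\In$. Hence $\int J^2\,\dd\nu\le C\lambda$. By \eqref{expineq} with $h=\pm J/C$, the first bracket in \eqref{Zdecomp} is $O(\lambda)$.

\medskip

\emph{The drift.} We insert \eqref{compensator} and \eqref{flux}. The terms containing $\varphi_\In$ cancel, and the time derivative of the second bracket equals
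\[
N\int|w-U|\,\bigl[F_\In(t,D,w)-F_\Out(t,D,w^\ast)\bigr]\varphi_\Out(t,D,w^\ast)\,\dd w+2N\psi\int(w-U)|w-U|\,F_\In(t,D,w)\,\dd w+O(L).
\]
The second integral is given by \eqref{force}. In the first one, Taylor's formula and \eqref{dy} give
\[
F_\In(t,D,w)-F_\Out(t,D,w^\ast)=2U\,\partial_wF(t,w^\ast)-\frac{2D}{w^\ast}\,\partial_tF(t,w^\ast)+O(U^2+D^2+\kappa).
\]
We take $w^\ast$ as the variable of integration, noting that $|w-U|\,\dd w=\bigl(|w^\ast|+O(|U|+\kappa)\bigr)\dd w^\ast$. The time derivative then becomes $Nb[D]+O\bigl(N(U^2+D^2)+L\bigr)$, except that $\varphi_\Out$ is evaluated at $y=D$ instead of $y=0$. By \eqref{energy} the error term integrates to $O(\lambda)$. By the Cauchy--Schwarz inequality and \eqref{shift}, moving the argument to $y=0$ costs at most $CN\sqrt{\lambda/N}\,d\le C\lambda$. This proves (iii), and with it Proposition \ref{prop_step}. \qed

\subsection{Return to the true dynamics}\label{sec_iter}

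Fix a family of at most $e^{4L}$ admissible pairs. Put $t_k=k\delta$, $\lambda_0=C_1L$ and $\lambda_{k+1}=C_1\Lambda\lambda_k$, where $C_1$ is a large constant. Let $\rho$ be the density of $\omega_0$ with respect to $\mathcal L$. We construct decreasing events $\Omega_k$ on which
\begin{equation}\label{induction}
\omega_{t_k}\in\cK(t_k,\lambda_k),\qquad\rho(\omega_0)\le e^{\lambda_k}\,G_{t_k}(\omega_{t_k}).
\end{equation}

Let $\Omega_0$ be the event that no particle starts within $N^{-2}$ of $Y(0)$. It has probability $1-O(1/N)$. On $\Omega_0$ each particle is on the same side of $X(0)$ as of $Y(0)$, and $m_1(0)=\int f_0+O(N^{-2})$. So \eqref{induction} for $k=0$ follows from (B2) and (B3).

Suppose that $\Omega_k$ is given. Let $E_k$ be the set of states in $\cK(t_k,\lambda_k)$ whose evolution during $[t_k,t_{k+1}]$ violates one of the conclusions of Proposition \ref{prop_step} for $\lambda=\lambda_k$. On $\cK(t_k,\lambda_k)$, and for fixed $(X,V)$, the function $G_{t_k}$ is the density of the initial gas under $\QQ_{X,V}$, multiplied by a constant which is at most $e^{CN\kappa}\le e^{\lambda_k}$. The set of pairs $(X,V)$ satisfying \eqref{def_K} has area less than one. By \eqref{induction} and the invariance of $\mathcal L$,
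\[
\PP\bigl(\Omega_k\cap\{\omega_{t_k}\in E_k\}\bigr)\le e^{\lambda_k}\int_{E_k}G_{t_k}\,\dd\mathcal L\le e^{2\lambda_k}\sup_{X,V}\QQ_{X,V}(E_k)\le4e^{-\lambda_k}.
\]
On $\Omega_{k+1}=\Omega_k\cap\{\omega_{t_k}\notin E_k\}$, the estimates (i) and (ii) give \eqref{induction} for $k+1$.

The number of steps is $T'/\delta$, which does not depend on $N$. We therefore end with an event $\Omega_\ast\subset\Omega_0$ of probability $1-O(1/N)$ on which (i) and (iii) hold in every step. Summing them, we find $c$ such that on $\Omega_\ast$, with $\lambda=L\Lambda^c$, the bound of Theorem \ref{thm_lln} holds and
\begin{equation}\label{global}
\Bigl|Z(t)-Z(0)-\int_0^t\bigl(Nb[D]-M\psi W'\bigr)\,\dd r\Bigr|\le\lambda\qquad\forall\,t\le T'
\end{equation}
for every pair of the family. In particular Theorem \ref{thm_lln} is proved. \qed

\subsection{Conclusion of the proof}\label{sec_concl}

Let $\Pi_n$ be the orthogonal projection of $L^2(0,T)$ onto the functions which are constant on $n$ equal subintervals. Let $K$ be the power of two in $[L,2L)$. The unit sphere of the range of $\Pi_K$ has a $\frac12$-net with at most $5^K$ elements. As our family we take the pairs of Lemma \ref{lem_pairs} with $\chi$ in this net, together with finitely many pairs specified in the proof of (c). It has at most $e^{4L}$ members.

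\medskip

\emph{Proof of} (a). Consider a pair from Lemma \ref{lem_pairs} on the event $\Omega_\ast$. As $\psi$ vanishes after time $T$, we have $Z(T')=0$, and $b[D]=0$ on $[T,T']$. Further, $\varphi(0,z)=-\int_0^T\chi(t)P_t(z)\,\dd t$ on $\supp f_0$. By (B3) and \eqref{Lfacts},
\[
Z(0)=-\sqrt N\int_0^T\chi B^N\,\dd t+O(L).
\]
Also $-\int\psi W'\,\dd t=\int\chi\,(W-W(0))\,\dd t$. Replacing $D$ by $D-D(0)\in H^1_\ast$ changes $Nb[D]$ by $O(1/N)$. Thus \eqref{duality} and \eqref{global} show that the residual
\[
R=\cA\bigl(D-D(0)\bigr)+\frac MN\bigl(W-W(0)\bigr)-\frac{B^N}{\sqrt N}
\]
satisfies $|\int\chi R\,\dd t|\le C\lambda/N$ for every $\chi$ in the net. Consequently
\begin{equation}\label{low}
\|\Pi_KR\|\le C\lambda/N .
\end{equation}

It remains to bound the high frequencies. For $u\in H^1$ we have $\|u-\Pi_nu\|\le C\|u'\|/n$. By Lemma \ref{lem_A} and Theorem \ref{thm_lln}, the first two terms of $R$ have $H^1$-norm at most $C(\sqrt{\lambda/N}+M/N)$. The collisions have the bounded density $|w|F$, and each test particle has boundedly many of them. Therefore
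\[
\EE|B^N(t)-B^N(r)|^2=\int f_0\,|P_t-P_r|^2\le C|t-r|,\qquad\EE\|B^N-\Pi_nB^N\|\le Cn^{-1/2}.
\]
A function $u$ in the range of $\Pi_n$ satisfies $\int|u(t+h)-u(t)|^2\,\dd t\le C\min(1,nh)\|u\|^2$. Integration against $h^{-1-2s}\,\dd h$ gives $\|u\|_{H^s}\le Cn^s\|u\|$ for $0<s<1/2$. We apply this to each term of
\[
R=\Pi_KR+\sum_{n=K,2K,4K,\dots}(\Pi_{2n}-\Pi_n)R
\]
and use \eqref{low}. The result is
\[
\EE\bigl[\mathbf 1_{\Omega_\ast}\|R\|_{H^s}\bigr]\le CL^s\Bigl(\frac\lambda N+\frac1L\sqrt{\frac\lambda N}+\frac M{NL}+\frac1{\sqrt{NL}}\Bigr)\le\frac{CL^s\lambda}N ,
\]
where the last step uses \eqref{Lfacts}. Applying $\cA^{-1}$ to $R$ proves (a).

\medskip

\emph{Proof of} (b). The condition on $s$ implies that $s<1/2$ and that $L^{1+s}\Lambda^c=o(\sqrt N)$. The function $t\mapsto P_t(z)$ is a step function with a bounded number of bounded jumps, so its $H^s$-norm is bounded in $z$. The initial gas is a superposition of $N$ independent Poisson processes of intensity $f_0$. Hence $B^N$ is a normalised sum of $N$ independent, identically distributed, centred and square-integrable elements of $H^s$. By the classical central limit theorem in Hilbert spaces, $B^N\to B$ in law in $H^s$. The convergence holds jointly with $\zeta^N(g)\to\zeta(g)$ for finitely many bounded $g$. Now (b) follows from (a) and Lemma \ref{lem_A}.

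\medskip

\emph{Proof of} (c). Given $(t,g)$, let $\psi=0$ and let $\varphi(r,z)$ be the value of $g$ at time $t$ on the test trajectory containing the flight through $(r,z)$. Since $g$ vanishes near the piston and the walls, $\varphi$ is of class $C^1$. A constant multiple of this pair is admissible, and we include it in the family. On $\Omega_\ast$,
\[
Z(t)=\sum_ig(z_i(t))-N\int f(t,z)g(z)\,\dd z,\qquad Z(0)=\sqrt N\,\zeta^N(g\circ\Psi_t)+O(1/N).
\]
Here $\varphi_\Out(\tau,0,w)=\Phi(\tau,w)$, which vanishes for $\tau$ near $t$. Integration by parts in \eqref{def_b}, in both variables, gives $\int_0^tb[D]\,\dd\tau=\int_0^tk_{t,g}D\,\dd\tau+O(|D(0)|)$. So \eqref{global} reads
\[
\frac{Z(t)}{\sqrt N}=\zeta^N(g\circ\Psi_t)+\sqrt N\int_0^tk_{t,g}D\,\dd\tau+O\Bigl(\frac\lambda{\sqrt N}\Bigr).
\]
As $k_{t,g}$ is bounded and $\lambda=o(\sqrt N)$, part (c) follows from (a) and the joint convergence just noted. \qed

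\section{Applications to stationary and nearly stationary states}\label{sec_appl}

Let $p^-,p^+\ge0$ be smooth even functions supported in $\{v_1\le|v|\le v_2\}$, where $v_1>0$, such that $\int v^2p^-\,\dd v=\int v^2p^+\,\dd v>0$. For any $y_0\in(0,1)$, the triple $Y=y_0$, $f^\pm=p^\pm$ is a stationary solution which satisfies Assumptions A for every $T$. The corresponding Poisson law is not invariant for the particle system.

\subsection{Perturbations of a stationary state}\label{sec_exist}

The following smooth counterpart of \cite[Thm.~2.1]{CLS1} shows that Theorem \ref{thm_clt} applies to moving pistons over arbitrarily many recollisions.

\begin{proposition}
Let $Y(0)=y_0$ and $f_0=p^\pm+\pi\ge0$. Suppose that $\pi$ is smooth, is supported in $\{v_1\le|v|\le v_2\}$, and vanishes near $x=0$, $y_0$ and $1$. For every $T$ there is $\epsilon>0$ such that, if $\sup|\pi|\le\epsilon$, the hydrodynamic equations have a solution with these data which satisfies Assumptions {\rm A}.
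\end{proposition}

\begin{proof}
For small $|t|$ the perturbation moves freely and the piston is at rest. Suppose that a smooth solution has been constructed up to time $t_0$. Suppose also that $|Y-y_0|$, $|W|$ and $|f^\pm-p^\pm|$ are at most a small number $\epsilon'$, and that all speeds are within $\epsilon'$ of $[v_1,v_2]$.

The time needed to travel from the piston to a wall and back is bounded below. Hence, for a further time $\delta_1>0$ independent of $\pi$, the incoming density $f_\ast(t,x,v)$ near the piston is obtained from the known part of the solution by free motion and reflection at the walls. It is smooth and within $\epsilon'$ of $p^\pm$. The function
\[
(t,Y,W)\mapsto\int(v-W)|v-W|\,f_\ast(t,Y,v)\,\dd v
\]
is smooth for $|W|<v_1/2$, is $O(\epsilon')$ at $W=0$, and has $W$-derivative at most $-1/C$. So the balance of pressures is a smooth differential equation for $Y$, and it gives $|W|\le C\epsilon'$.

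We define the outgoing density by the reflection rule. It is smooth because the collisions are transversal. A reflection changes the speed by $2|W|$, and hence changes $f^\pm-p^\pm$ by at most $C\epsilon'$. The hypotheses thus hold at time $t_0+\delta_1$ with $C\epsilon'$ in place of $\epsilon'$. If $\epsilon$ is small, finitely many steps reach time $T+1$. It remains to extend $f^\pm$ across the piston along straight lines and to take $a$ small.
\end{proof}

\subsection{Growth of the fluctuations}

Consider the symmetric stationary state $p^-=p^+=p$, $y_0=1/2$, which is the setting of \cite{CCL,CL}. Then $Y_1=0$, and $\sqrt N\,(X-1/2)$ converges to $\xi$ on every bounded interval. As $\cT(\tau,w)=(\tau+1/|w|,w)$, equation \eqref{limit_eq} becomes
\begin{equation}\label{stationary}
\gamma\,\xi(t)-8\int_0^\infty w^2p'(w)\sum_{j\ge1}\xi\Bigl(t-\frac jw\Bigr)\dd w=B(t),\qquad\gamma=8\int_0^\infty w\,p(w)\,\dd w .
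\end{equation}
Under the Laplace transform the left hand side acts as multiplication by
\[
\Delta(z)=-4\int_0^\infty w^2p'(w)\coth\Bigl(\frac z{2w}\Bigr)\dd w,\qquad\operatorname{Re}z>0 .
\]
The equation $\Delta(z)=0$ is equivalent to the dispersion relation \cite[Eq.~(4.9)]{CCL} of the linearised hydrodynamic equations. Let $\mu_\ast$ be the supremum of the real parts of the zeros of $\Delta$, with $\mu_\ast=0$ if there are none.

\begin{theorem}\label{thm_growth}
Almost surely $\displaystyle\limsup_{t\to\infty}\frac1{2t}\log\int_0^t\xi(r)^2\,\dd r=\mu_\ast$.
\end{theorem}

\begin{proof}
Let $L^2_\mu$ be the space of functions $u$ such that $e^{-\mu t}u\in L^2(0,\infty)$. Since $\EE B(t)^2\le C(1+t)^2$, almost surely $B\in L^2_\mu$ for all $\mu>0$. The substitution $r=j/w$ shows that the delay term in \eqref{stationary} is a convolution with a function which is integrable against $e^{-\mu r}$ for all $\mu>0$. By the Riemann--Lebesgue lemma, $\Delta(z)\to\gamma$ as $|z|\to\infty$ in $\{\operatorname{Re}z\ge\mu\}$. So $\Delta$ has finitely many zeros in each such half-plane.

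If $\mu>\mu_\ast$, then $1/\Delta$ is bounded on $\{\operatorname{Re}z\ge\mu\}$. By the Paley--Wiener theorem \eqref{stationary} has a solution in $L^2_\mu$, and by Lemma \ref{lem_A} this solution is $\xi$. Hence the upper limit is at most $\mu_\ast$. It is non-negative because $\xi\ne0$.

Now let $\mu_\ast>0$, and let $z_0$ be a zero of $\Delta$ with real part $\mu_\ast$. If $\xi\in L^2_\mu$ for some $\mu<\mu_\ast$, then the Laplace transform of \eqref{stationary} at $z_0$ shows that $\int_0^\infty e^{-z_0t}B(t)\,\dd t=0$. But this integral is the value of $\zeta$ on the function
\[
\int_0^\infty e^{-z_0t}P_t\,\dd t=\frac{2w_1\,e^{-z_0\tau_1}}{z_0\,\bigl(1-e^{-z_0/|w_1|}\bigr)},
\]
which has no zero on $\supp f_0$. It therefore vanishes with probability zero, and the upper limit is almost surely at least $\mu_\ast$.
\end{proof}

\begin{remark}
The case $\mu_\ast>0$ occurs. For the indicator function of $\{1/2<|v|<1\}$, used in the simulations of \cite{CL}, one has $\Delta(z)=4\coth(z/2)-\coth z$. This vanishes when $e^z=-(4+\sqrt7)/3$, as found in \cite{CCL}. By Hurwitz's theorem, every sufficiently fine mollification of this density has $\mu_\ast>0$. For such densities Theorems \ref{thm_clt} and \ref{thm_growth} establish the exponential growth conjectured in \cite{CLS1}, in the sense that $N\to\infty$ is taken before $t\to\infty$.
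\end{remark}

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem_A}}\label{app_A}

Write $\cA=\gamma\,(I-\cA_0)$ and $\|u\|_\mu=\|e^{-\mu t}u\|$ for $\mu\ge1$. The maps $\cT^{-j}$ preserve $|w|\,\dd t\,\dd w$, the modulus of $w$ is bounded above and below on $\supp F$, and $\tau_{-j}\le t-\delta_0$. Hence
\[
\iint_{\supp F,\ t\le T}e^{-2\mu t}\,\Theta_u^2\,\dd w\,\dd t\le Ce^{-2\mu\delta_0}\|u\|_\mu^2 .
\]
Integration from $0$ to $t$ has norm at most $1/\mu$ for $\|\cdot\|_\mu$. Thus $\|\cA_0u\|_\mu\le C(e^{-\mu\delta_0}+\mu^{-1})\|u\|_\mu$.

If $u\in H^1_\ast$, its extension by zero is weakly differentiable. Then $\partial_t\Theta_u$ is a sum of terms $u'(\tau_{-j})$ and $u(\tau_{-j})$ with bounded coefficients. Since $F\in C^2$ and $\|u\|_\mu\le\|u'\|_\mu/\mu$, the same argument gives $\|(\cA_0u)'\|_\mu\le C(e^{-\mu\delta_0}+\mu^{-1})\|u'\|_\mu$. Clearly $(\cA_0u)(0)=0$.

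For large $\mu$ the operator $\cA_0$ is therefore a contraction of both $L^2$ and $H^1_\ast$. So $\cA$ and $\cA^{-1}$ are bounded on both spaces. For $s<1/2$ the interpolation space $[L^2,H^1_\ast]_s$ is $H^s$ \cite[Chap.~1, Sec.~11]{LM}, and the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem_pairs}}\label{app_pairs}

By construction $\varphi$ is constant along flights and satisfies \eqref{adm0}. We have $|\psi|\le\sqrt T$, and so $|\varphi|\le C$. Cover the compact set of the relevant points $(t,y,w)$ by finitely many boxes, independently of $\chi$, such that on each box each collision $(\tau_j,w_j)$ either is a $C^2$ function or does not occur before time $T$. Derivatives falling on $w_j$ give bounded terms. It is thus enough to verify \eqref{adm1}, up to a constant, for $\psi(\tau_j)$ on one box.

Fix $(t,y)$ and write $\sigma(w)=\tau_j$. By the change of variables formula,
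\[
\int\chi(\sigma)^2\sigma'^2\,\dd w=\int\chi(\tau)^2\sum_{w:\,\sigma(w)=\tau}|\sigma'(w)|\,\dd\tau\le\sup|\sigma'|+\int|\sigma''|\,\dd w .
\]
The inequality holds because $\sigma'$ has a zero between any two solutions of $\sigma(w)=\tau$. This gives the first bound in \eqref{adm1}. For fixed $y$, the map $(t,w)\mapsto(\tau_j,w_j)$ is a power of $\cT$ composed with a map which is $C^1$-close to the identity. It is injective on the box, with Jacobian bounded below. Hence $\iint\chi(\tau_j)^2\,\dd w\,\dd t\le C$, which gives the second bound.

We turn to \eqref{duality}. For integrable $\phi$ one has $\int_0^T\psi\phi\,\dd t=-\int_0^T\chi(t)\int_0^t\phi\,\dd r\,\dd t$. So the first part of $b[u]$ contributes
\[
\int_0^T\chi(t)\Bigl[\gamma u-\int_0^t\Bigl(\frac{\gamma'}2-qW'\Bigr)u\,\dd r\Bigr]\dd t .
\]
Put $h(t,w)=2|w|u(t)$, with $u=0$ for $t<0$, so that $\Theta_u=\sum_{j\ge1}h\circ\cT^{-j}$. Note that $\varphi_\Out(t,0,w)=\sum_{j\ge1}(2w\psi)\circ\cT^j$. With the orientation $\dd t\wedge\dd w$, the second part of $b[u]$ contributes
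\[
\sum_{j\ge1}\int\bigl((2w\psi)\circ\cT^j\bigr)\,\dd h\wedge\dd F=\int2w\psi\,\dd\Theta_u\wedge\dd F=-\int\Theta_u\,\dd(2w\psi)\wedge\dd F .
\]
The first equality holds because $\cT$ preserves $F$ and the orientation. The second is an integration by parts. It has no boundary terms, as $\Theta_u=0$ near $t=0$ and $\psi(T)=0$. The last expression equals
\[
\iint\Theta_u\bigl(-2w\chi\,\partial_wF+2\psi\,\partial_tF\bigr)\dd w\,\dd t=\int_0^T\chi(t)\Bigl[-2\int w\,\Theta_u\,\partial_wF\,\dd w-2\int_0^t\!\!\int\Theta_u\,\partial_tF\,\dd w\,\dd r\Bigr]\dd t .
\]
Adding the two contributions and comparing with \eqref{def_A} gives \eqref{duality}. \qed

\subsection{Proof of Lemma \ref{lem_shadow}}\label{app_shadow}

Choose a point of $S^\pm(t_0)$ within $\eta$ of the particle and let it move freely, with reflection at the walls only. Until the particle hits the piston, the two stay within $C\eta$ of each other. The chosen point thus stays well inside $\cD^\pm$, and by \eqref{transport} it stays in $S^\pm(t)$.

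Suppose that the particle hits the piston at time $t$ with velocity $W(t)+w$. The chosen point is then within $C\eta$ of $Y(t)$. By (A2) its straight line crosses $Y$ transversally at a time $\tau=t+O(\eta)$, with relative velocity $\bar w=w+O(\eta)$, and $(\tau,\bar w)\in\supp F$. By \eqref{piston_eq} the line reflected at this crossing also lies in the support of $f^\pm$. By \eqref{collision} it is, at time $t$, within $C\eta$ of the outgoing particle. We now repeat the first argument from time $t$. \qed

\end{document}
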